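\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PRS}{\mathscr{P}_{\mathrm{RS}}}
\newcommand{\PRSB}{\mathscr{P}_{\mathrm{1RSB}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title[A short proof of symmetry breaking in the MSK model]
{A short proof of replica symmetry breaking in the multi-species
Sherrington--Kirkpatrick model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
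For the two-species Sherrington--Kirkpatrick model with positive definite
variance matrix and positive external field, Bates, Sloman, and Sohn showed that
the replica symmetric critical point is unique, and that replica symmetry is
broken beyond an explicit de Almeida--Thouless threshold. We give short proofs of
both facts. The Hessian computation in the usual argument is replaced by the
maximum entropy property of the Gaussian distribution, and uniqueness follows
from a contraction on the logarithmic scale. The only input from spin glass
theory is Guerra's one-step upper bound. The proofs work for any number of
species, and so they also remove two hypotheses from a theorem of Dey and Wu.
\end{abstract}

\maketitle

\section{Introduction}

The replica symmetric (RS) solution of the Sherrington--Kirkpatrick (SK) model
\cite{SK} gives the wrong free energy at low temperatures. De Almeida and
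Thouless (AT) \cite{AT} predicted where it fails, and Toninelli \cite{Ton} proved
that it does fail there. The same question arises for the multi-species SK (MSK)
model of Barra, Contucci, Mingione, and Tantari \cite{BCMT}, in which the variance
of an interaction depends on the types of the two spins involved. Bates, Sloman,
and Sohn \cite{BSS} answered it for two species.

This paper gives a simpler proof of their results, valid for any number of
species. We set up the model in Section~\ref{definitions}, state the theorems in
Section~\ref{results}, and compare with earlier arguments in
Section~\ref{related}. Theorem~\ref{unique} is proved in
Section~\ref{sec:unique}, and Theorem~\ref{breaking} in
Section~\ref{sec:entropy}.

\subsection{The MSK model}\label{definitions}

Split $\{1,\dots,N\}$ into species $I_1,\dots,I_M$ such that
$|I_s|/N\to\lambda_s>0$ as $N\to\infty$. Let $\Delta^2=(\Delta^2_{sr})$ be a
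symmetric $M\times M$ matrix with nonnegative entries. As in \cite{BSS},
\emph{we assume throughout that $\Delta^2$ is positive definite}. Take independent
centered Gaussians $g_{ij}$, with variance $\Delta^2_{sr}$ when $i\in I_s$ and
$j\in I_r$. For $\beta>0$ and $h\ge0$, the free energy is
\[
F_N=\frac1N\,\EE\log\sum_{\sigma\in\{\pm1\}^N}
\exp\bigg(\frac{\beta}{\sqrt N}\sum_{i,j=1}^N g_{ij}\sigma_i\sigma_j
+h\sum_{i=1}^N\sigma_i\bigg).
\]
With $\Lambda=\diag(\lambda_1,\dots,\lambda_M)$, put
\[
A\coloneqq2\beta^2\Delta^2\Lambda,\qquad
\langle u,v\rangle\coloneqq\sum_{s=1}^M\lambda_su_sv_s,\qquad
\|u\|_A^2\coloneqq\langle u,Au\rangle .
\]
The matrix $A$ has nonnegative entries and a positive diagonal, and it is
self-adjoint and positive definite for $\langle\cdot,\cdot\rangle$. The quantity
$(Aq)_s$ is written $\beta^2Q_1^s$ in \cite{BSS}. Inequalities between vectors are
coordinatewise, $\one$ is the all-ones vector, and $\rho(\cdot)$ is the spectral
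radius. The variables $\eta,\eta_1,\eta_2$ are independent standard normals, and
$\EE_\ell$ integrates $\eta_\ell$ only.

For $q\in[0,1]^M$, write $Y_s=h+\eta_1\sqrt{(Aq)_s}$. The RS functional is
\begin{equation}\label{RS}
\PRS(q)\coloneqq\log2+\sum_s\lambda_s\EE\log\cosh Y_s+\frac14\|\one-q\|_A^2,
\end{equation}
and the set of RS critical points is
$\CC(\beta,h)\coloneqq\{q\in[0,1]^M:T(q)=q\}$, where
\[
T(q)_s\coloneqq\psi\big((Aq)_s\big),\qquad
\psi(x)\coloneqq\EE\tanh^2(h+\eta\sqrt x).
\]

We use one known fact about $F_N$, which is also the starting point of
\cite{BSS}: the multi-species form of Guerra's bound \cite{Gue03}, with one step
of symmetry breaking. By \cite[Theorems 1.2 and 1.3]{BCMT} (see also
\cite[Section~2]{Pan}), $F_N$ converges, and
\begin{equation}\label{guerra}
\lim_{N\to\infty}F_N\le\PRSB(q,p,\zeta)
\qquad\text{whenever $0\le q\le p\le\one$ and $0<\zeta<1$.}
\end{equation}
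Here, with $t=A(p-q)\ge0$,
\begin{equation}\label{RSB}
\begin{split}
\PRSB(q,p,\zeta)\coloneqq\log2
&+\sum_s\frac{\lambda_s}{\zeta}\,\EE_1\log\EE_2\cosh^\zeta(Y_s+\eta_2\sqrt{t_s})\\
&+\frac14\|\one-p\|_A^2-\frac\zeta4\big(\|p\|_A^2-\|q\|_A^2\big).
\end{split}
\end{equation}
This is the Parisi functional at $\zeta\delta_q+(1-\zeta)\delta_p$. Its last
level, which runs from $p$ to $\one$ with exponent $1$, contributes
$\frac12\langle\one,A(\one-p)\rangle-\frac14(\|\one\|_A^2-\|p\|_A^2)
=\frac14\|\one-p\|_A^2$.

\subsection{Main results}\label{results}

The first theorem identifies the RS solution, and the second says where it fails.

\begin{thm}\label{unique}
Suppose that $h>0$, or that
\begin{equation}\label{high_temp}
2\beta^2\rho(\Delta^2\Lambda)<1.
\end{equation}
Then $\CC(\beta,h)$ consists of a single point $q_*$, and
\[
\mathrm{RS}(\beta,h)\coloneqq\min_{q\in[0,1]^M}\PRS(q)=\PRS(q_*).
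\]
\end{thm}

\begin{thm}\label{breaking}
Let $h>0$ and $q=q_*$. Put $\gamma_s\coloneqq\lambda_s\EE\sech^4Y_s$ and
$\Gamma\coloneqq\diag(\gamma_1,\dots,\gamma_M)$. If
\begin{equation}\label{AT}
2\beta^2\rho(\Delta^2\Gamma)>1,
\end{equation}
then
\[
\lim_{N\to\infty}F_N<\mathrm{RS}(\beta,h).
\]
\end{thm}

\begin{remark}
The setting of \cite{BSS} is $M=2$, $\Delta_{12}^2=1$, and
$\Delta_{11}^2\Delta_{22}^2>1$. In that case
\[
\Delta^2\Gamma=
\begin{pmatrix}\gamma_1\Delta_{11}^2&\gamma_2\\
\gamma_1&\gamma_2\Delta_{22}^2\end{pmatrix},
\]
and the quadratic formula turns \eqref{AT} into
\[
\beta^2>\frac1{\gamma_1\Delta_{11}^2+\gamma_2\Delta_{22}^2
+\sqrt{(\gamma_1\Delta_{11}^2-\gamma_2\Delta_{22}^2)^2+4\gamma_1\gamma_2}}.
\]
Likewise, \eqref{high_temp} is the opposite strict inequality with $\lambda_s$ in
place of $\gamma_s$. Thus the two theorems above contain
\cite[Theorems 1.1 and 1.2]{BSS} in full.
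\end{remark}

\subsection{Related results and earlier proofs}\label{related}

We keep Toninelli's strategy \cite{Ton}, which is to find $p\ge q_*$ at which
$V(p)=\partial_\zeta\PRSB(q_*,p,\zeta)|_{\zeta=1}$ is positive. In \cite{BSS},
following \cite[Section 13.3]{Tal}, the gradient and Hessian of $V$ are computed
by repeated Gaussian integration by parts. An admissible direction is then found
by a case analysis that compares five temperature thresholds. Dey and Wu
\cite{DW} extended this perturbation argument to general $M$. The spectral form
\eqref{AT} of the AT condition is theirs, as is the use of Perron--Frobenius
theory in this problem.

Our proof never differentiates $V$. Up to an explicit quadratic term, $V$ is an
average of relative entropies. We bound these from below using Shannon's
observation \cite{Sha} that the Gaussian law has the largest entropy for a given
variance. This one application of Jensen's inequality produces both the $\tanh^2$
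in the critical point equation and the $\sech^4$ in the AT condition.

The converse of Theorem~\ref{breaking} is not considered here. For that direction,
see Lopatto \cite{Lop} for the SK model, and Kim \cite{Kim} for the MSK model with
centered Gaussian external field.

\subsection{Three or more species}

The proof of Theorem~\ref{unique} in \cite{BSS} eliminates one unknown from the
critical point equations, inspects the sides and corners of $[0,1]^2$, and treats
\eqref{high_temp} by a separate optimization. The first two steps rely on the
signs of the entries of an inverse $2\times2$ matrix. For general $M$, Dey and Wu
\cite{DW} proved uniqueness under \eqref{high_temp}, but their symmetry breaking
theorem \emph{assumes} that the critical point is unique and that $\PRS$ is not
minimized on the boundary. Kim \cite{Kim} verified both properties for centered
Gaussian external fields; his uniqueness argument uses that $T$ is then monotone
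and concave.

For a deterministic field, $\psi$ need not be monotone or concave. We use instead
that $x\psi(x)$ is increasing. Together with the lemma of Guerra \cite{Gue01} and
Lata{\l}a \cite{Lat} that $\psi(x)/x$ is decreasing, this shows that $T$ strictly
shrinks distances in Thompson's metric \cite{Tho}. This route to uniqueness is
familiar in other fields; see for instance \cite{SL}. The boundary needs no
separate treatment, because $T(q)-q$ is a descent direction for $\PRS$ that does
not leave the cube. We are not aware of an earlier proof of Theorem~\ref{unique}
for $M\ge3$, $h>0$, and all $\beta$.

\section{Uniqueness of the critical point}\label{sec:unique}

We begin with an estimate in one variable. The second half of its proof is the
standard argument for the Guerra--Lata{\l}a lemma (cf.\
\cite[Appendix A.14]{Tal}), which we include for completeness.

\begin{lemma}\label{contraction}
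For distinct $x,x'>0$, we have
$|\log\psi(x)-\log\psi(x')|<|\log x-\log x'|$.
\end{lemma}

\begin{proof}
The claim says that $x\psi(x)$ is strictly increasing and $\psi(x)/x$ is strictly
decreasing on $(0,\infty)$. The first statement is evident from
\[
x\psi(x)=\sqrt{\frac{x}{2\pi}}\int_\R\tanh^2(y)\,e^{-(y-h)^2/(2x)}\,dy.
\]
For the second, let $Y=h+\eta\sqrt x$ and $k(y)=\tanh y\,\sech^2y$. The function
$k$ is odd and is positive on $(0,\infty)$, and the density of $Y$ at any $y>0$ is
at least its density at $-y$. Hence $\EE k(Y)\ge0$. Also $yk(y)<\tanh^2y$ for
$y\ne0$, since $|y|<|\sinh y|\cosh y$. Therefore
\[
x\psi'(x)=\EE[(Y-h)k(Y)]\le\EE[Yk(Y)]<\psi(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Let $q$ minimize the continuous function $\PRS$ on $[0,1]^M$. Gaussian integration
by parts gives
\[
\frac{d}{dx}\EE\log\cosh(h+\eta\sqrt x)=\frac{1-\psi(x)}2
\]
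for $x>0$, and by continuity this is also the right derivative at $x=0$. The
segment from $q$ to $T(q)$ lies in $[0,1]^M$. So with $u=T(q)-q$, we have
\[
0\le\frac{d}{d\eps}\PRS(q+\eps u)\Big|_{\eps=0^+}
=\frac12\langle\one-T(q),Au\rangle-\frac12\langle\one-q,Au\rangle
=-\frac12\|u\|_A^2 .
\]
Thus $u=0$, which means that every minimizer belongs to $\CC(\beta,h)$. It remains
to show that this set has at most one element.

Suppose $h>0$, and let $p\ne q$ be two elements. Since $\psi>0$, the vectors
$p,q,Ap,Aq$ have positive coordinates. Let $\delta=\max_s|\log(p_s/q_s)|>0$, so
that $e^{-\delta}q\le p\le e^\delta q$. As $A$ has nonnegative entries,
$e^{-\delta}Aq\le Ap\le e^\delta Aq$. At an index $s$ attaining the maximum, we
have $p_s\neq q_s$ and hence $(Ap)_s\ne(Aq)_s$. Lemma~\ref{contraction} now gives
the contradiction
\[
\delta=\bigg|\log\frac{\psi((Ap)_s)}{\psi((Aq)_s)}\bigg|
<\bigg|\log\frac{(Ap)_s}{(Aq)_s}\bigg|\le\delta .
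\]

Suppose instead that $h=0$ and \eqref{high_temp} holds, that is, $\rho(A)<1$. Then
$\psi(x)\le x$ because $\tanh^2y\le y^2$. Any $q\in\CC(\beta,0)$ therefore
satisfies $0\le q\le Aq\le\dots\le A^nq\to0$, and so $q=0$.
\end{proof}

\section{Entropy bound and symmetry breaking}\label{sec:entropy}

The next lemma takes the place of the Hessian calculation. Its first inequality is
Shannon's capacity bound for a Gaussian channel \cite{Sha}, applied to an input
spin with mean $\tanh y$.

\begin{lemma}\label{entropy}
For $y\in\R$ and $t\ge0$, the random variable
$L=e^{-t/2}\cosh(y+\eta\sqrt t)/\cosh y$ satisfies $\EE L=1$ and
\[
\EE[L\log L]\ge\frac t2-\frac12\log(1+t\sech^2y)
\ge\frac t2\tanh^2y+\frac{t^2}4\sech^4y-\frac{t^3}6 .
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be the standard normal density, and let $m=\tanh y$. Completing the
square shows that
\[
f(z)\coloneqq\frac{\cosh(y+z\sqrt t)}{e^{t/2}\cosh y}\,\varphi(z)
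=\frac{1+m}2\,\varphi(z-\sqrt t)+\frac{1-m}2\,\varphi(z+\sqrt t).
\]
So $f$ is a probability density, which gives $\EE L=1$. It has mean $m\sqrt t$,
second moment $1+t$, and variance $v=1+t\sech^2y$. Let $g$ be the normal density
with the same mean and variance. Since $\int f\log(f/g)\ge0$ by Jensen's
inequality,
\begin{align*}
\EE[L\log L]=\int f\log\frac f\varphi\ge\int f\log\frac g\varphi
&=\int f(z)\Big(\frac{z^2}2-\frac{(z-m\sqrt t)^2}{2v}-\frac{\log v}2\Big)\,dz\\
&=\frac t2-\frac{\log v}2 .
\end{align*}
For the second inequality, apply $\log(1+a)\le a-a^2/2+a^3/3$ with
$a=t\sech^2y\in[0,t]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{breaking}]
Let $G=\Lambda^{-1}\Gamma$, the diagonal matrix with entries $\EE\sech^4Y_s$. By
\eqref{AT},
\[
\theta\coloneqq\rho(GA)=\rho(AG)=2\beta^2\rho(\Delta^2\Gamma)>1 .
\]
Since $GA$ has nonnegative entries, the Perron--Frobenius theorem
\cite[Theorem 8.3.1]{HJ} provides a nonzero $w\ge0$ with $GAw=\theta w$. Set
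\[
p=q+\eps w,\qquad t=A(p-q)=\eps Aw,\qquad
L_s=\frac{\cosh(Y_s+\eta_2\sqrt{t_s})}{e^{t_s/2}\cosh Y_s}.
\]
Because $q_s=\EE\tanh^2Y_s<1$, we have $q\le p\le\one$ for all small $\eps>0$.

Now subtract \eqref{RS} from \eqref{RSB}. Using
$\|p\|_A^2-\|q\|_A^2=\langle p+q,t\rangle$ and
$\|\one-p\|_A^2-\|\one-q\|_A^2=\langle p+q,t\rangle-2\langle\one,t\rangle$, we
obtain
\[
D(\zeta)\coloneqq\PRSB(q,p,\zeta)-\PRS(q)
=\sum_s\frac{\lambda_s}\zeta\,\EE_1\log\EE_2L_s^\zeta
+\frac{1-\zeta}4\langle p+q,t\rangle .
\]
As $\EE_2L_s=1$, we have $D(1)=0$. The bound
$|\log L_s|\le|\eta_2|\sqrt{t_s}+t_s/2$ is uniform in $\eta_1$, and so we may
differentiate in $\zeta$ under the expectations. Applying Lemma~\ref{entropy}
conditionally on $\eta_1$, and then $\EE\tanh^2Y_s=q_s$ and $Gt=\theta\eps w$, we
find
\begin{align*}
D'(1)&=\sum_s\lambda_s\EE[L_s\log L_s]-\frac14\langle p+q,t\rangle\\
&\ge\frac12\langle q,t\rangle+\frac14\langle Gt,t\rangle
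-\frac16\sum_s\lambda_st_s^3-\frac14\langle2q+\eps w,t\rangle\\
&=\frac{\eps^2}4(\theta-1)\|w\|_A^2-\frac{\eps^3}6\sum_s\lambda_s(Aw)_s^3 .
\end{align*}
Fix $\eps$ so small that the last expression is positive. Then $D(\zeta)<0$ for
some $\zeta\in(0,1)$. By \eqref{guerra} and Theorem~\ref{unique},
\[
\lim_{N\to\infty}F_N\le\PRS(q_*)+D(\zeta)<\PRS(q_*)=\mathrm{RS}(\beta,h).\qedhere
\]
\end{proof}

\end{document}
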